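\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\Pa}{\mathcal{P}_\alpha(\eta,M)}
\newcommand{\Qa}{\mathcal{Q}_\alpha(\eta,M)}
\newcommand{\Pg}{\mathcal{P}(\eta,\gamma)}
\newcommand{\Qg}{\mathcal{Q}(\eta,\gamma)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\ui}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Minimax Estimation of Precision Matrices with Bandable Cholesky Factor
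under Every Unitarily Invariant Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Ren found the minimax rates for two classes of precision matrices with
bandable Cholesky factor, under the operator norm and under the Frobenius norm,
using a different estimator for each norm. We determine the minimax rate over
both classes under every unitarily invariant norm, for every sample size,
dimension and decay exponent $\alpha>0$. One polynomial-time estimator attains
all these rates without knowing the norm, the class or the exponent. Along the
Schatten scale the rate has a phase transition, at $q=2\alpha+2$ for one class
and at $q=4\alpha+4$ for the other. Under the operator norm, the same estimator
is rate optimal for an arbitrary decay function. We also find the minimax rate
over the Bickel--Levina class under every matrix $\ell_r$ norm, which closes a
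polynomial gap left by Lee and Lee. The estimator combines weighted Lasso
regressions at all dyadic bandwidths by thresholding the spectra of their
successive differences.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the coordinates of a random vector are ordered, its precision matrix can
be described by regressing each coordinate on the earlier ones. If the
coefficients of distant coordinates are small, the precision matrix can be
estimated even when the dimension far exceeds the sample size. This paper asks
how small each singular value of the estimation error can be made.

We observe $n$ independent copies of $X\sim N_p(0,\Omega^{-1})$, which form the
rows of $Z\in\RR^{n\times p}$. Write $X_i=\sum_{j<i}a_{ij}X_j+\varepsilon_i$
for the population regressions, and let $d_i$ be the variance of
$\varepsilon_i$. With the strictly lower triangular matrix $A=[a_{ij}]$ and
$D=\diag(d_1,\dots,d_p)$, we have
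\[
\Omega=(I-A)^TD^{-1}(I-A).
\]
For $\eta>1$, let $\mathcal S_\eta$ be the set of symmetric matrices with all
eigenvalues in $[\eta^{-1},\eta)$. For $\alpha,M>0$, define
\begin{align*}
\Pa&=\Big\{\Omega\in\mathcal S_\eta:\ \max_i\sum_{j<i-k}|a_{ij}|<Mk^{-\alpha}
\text{ for all }k\ge1\Big\},\\
\Qa&=\Big\{\Omega\in\mathcal S_\eta:\ |a_{ij}|<M(i-j)^{-\alpha-1}
\text{ for all }j<i\Big\}.
\end{align*}
The first class is due to Bickel and Levina \cite{BL}. Liu and Ren \cite{LR}
studied both classes for $n=O(p)$ and $\log p=O(n)$. Their main theorem says
that the minimax risk under the squared operator norm is of order
\begin{equation}\label{eq:LR}
n^{-\frac{2\alpha-1}{2\alpha}}+\frac{\log p}{n}\ \text{ over }\Pa,\ \alpha>\tfrac12,
\qquad
n^{-\frac{2\alpha}{2\alpha+1}}+\frac{\log p}{n}\ \text{ over }\Qa .
\end{equation}
Under the loss $p^{-1}\fro{\cdot}^2$ they obtained the rate
$n^{-(2\alpha+1)/(2\alpha+2)}$ for both classes.

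Three questions remain. (i) The two norms are treated by unrelated estimators.
The Frobenius estimator needs to know $\alpha$, and its analysis uses
$\alpha>1/2$. Is one adaptive estimator optimal for both norms, and what
happens under the other unitarily invariant norms? (ii) What replaces
\eqref{eq:LR} when the decay is not polynomial? (iii) Under the matrix
$\ell_\infty$ norm, the upper and lower bounds of Lee and Lee \cite{LL} over
$\Pa$ differ by a power of $n$. What is the correct rate?

\medskip
\noindent\textbf{Main Results.} For $m\in[p]$, put
\begin{equation}\label{eq:mu}
\mu_m^2=\min\Big\{1,\frac{\kappa_m+\log(ep/m)}{n}\Big\},
\end{equation}
where
\[
\kappa_m=\begin{cases}
\min\big\{p,\ n^{\frac1{2\alpha}},\ (np^2/m^2)^{\frac1{2\alpha+2}}\big\}&\text{for }\Pa,\\[3pt]
\min\big\{p,\ n^{\frac1{2\alpha+1}},\ (np/m)^{\frac1{2\alpha+2}}\big\}&\text{for }\Qa.
\end{cases}
\]
Section~\ref{sec:method} defines an estimator $\hat\Omega$ that depends only on
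the data and on $\eta$. We show that the $m$-th singular value of
$\hat\Omega-\Omega$ is $O(\mu_m)$ for all $m$ at once, and that this is optimal
in the following sense.

\begin{theorem}\label{thm:main}
Let $\cF$ be $\Pa$ or $\Qa$, with any $\alpha>0$. For all $n,p\ge1$ and every
unitarily invariant norm $\ui{\cdot}$ on $\RR^{p\times p}$,
\[
\inf_{\tilde\Omega}\sup_{\cF}\ep\ui{\tilde\Omega-\Omega}^2
\ \asymp\ \sup_{\cF}\ep\ui{\hat\Omega-\Omega}^2
\ \asymp\ \ui{\diag(\mu_1,\dots,\mu_p)}^2 .
\]
The constants depend only on $\alpha$, $\eta$ and $M$, and not on the norm.
\end{theorem}

For the operator norm the right side is $\mu_1^2$, which recovers
\eqref{eq:LR}. For the other Schatten norms the theorem reads as follows.

\begin{corollary}\label{cor:schatten}
Fix $1\le q<\infty$ and let $p\ge n\ge2$. Put $q^*=2\alpha+2$ if $\cF=\Pa$ and
$q^*=4\alpha+4$ if $\cF=\Qa$. Then, with constants that may also depend on $q$,
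\[
\inf_{\tilde\Omega}\sup_{\cF}\ p^{-2/q}\,\ep\|\tilde\Omega-\Omega\|_{S_q}^2\asymp
\begin{cases}
n^{-\frac{2\alpha+1}{2\alpha+2}},&q<q^*,\\
n^{-\frac{2\alpha+1}{2\alpha+2}}(\log n)^{2/q},&q=q^*,\\
n^{-\frac{2\alpha+1}{q}},&q>q^*,\ \cF=\Pa,\ \alpha\le\frac12,\\
n^{-1+\frac{1-2/q}{2\alpha}},&q>q^*,\ \cF=\Pa,\ \alpha>\frac12,\\
n^{-1+\frac{1-2/q}{2\alpha+1}},&q>q^*,\ \cF=\Qa.
\end{cases}
\]
\end{corollary}

Liu and Ren observed that the two classes have the same rate at $q=2$ and
different rates at $q=\infty$. The corollary shows that they separate exactly
at $q=2\alpha+2$. It also gives the Frobenius rate adaptively, for every
$\alpha>0$ and with no upper restriction on $p$.

Our second theorem removes the assumption of polynomial decay from
\eqref{eq:LR}. For a nonincreasing function $\gamma:\{1,2,\dots\}\to[0,\infty)$,
let
\begin{align*}
\Pg&=\Big\{\Omega\in\mathcal S_\eta:\ \max_i\sum_{j\le i-\ell}|a_{ij}|\le\gamma(\ell)
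\text{ for all }\ell\ge1\Big\},\\
\Qg&=\big\{\Omega\in\mathcal S_\eta:\ |a_{ij}|\le\gamma(i-j)\text{ for all }j<i\big\},
\end{align*}
and put
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
\sum_{\ell=1}^{p-1}\min\{\gamma(\ell)^2,1/n\}&\text{for }\Pg,\\[3pt]
\max\{\|x\|_1^2:\ x\in\RR^{p-1},\ 0\le x_\ell\le\gamma(\ell),\ \|x\|_2^2\le1/n\}&\text{for }\Qg.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:decay}
Let $\cF$ be $\Pg$ or $\Qg$. For all $n,p\ge1$, with constants that depend only
on $\eta$,
\[
\inf_{\tilde\Omega}\sup_{\cF}\ep\op{\tilde\Omega-\Omega}^2
\ \asymp\ \sup_{\cF}\ep\op{\hat\Omega-\Omega}^2
\ \asymp\ \min\Big\{1,\ \rho+\frac{\log(ep)}n\Big\}.
\]
\end{theorem}

For $\Pg$, the quantity $\rho$ tends to zero uniformly in $p$ as $n\to\infty$
if and only if $\sum_\ell\gamma(\ell)^2<\infty$. This is the exact form of the
condition $\alpha>1/2$ in \eqref{eq:LR}. For example, if
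$\gamma(\ell)=\ell^{-1/2}\log^{-b}(e\ell)$ with $b>1/2$ and $p\ge n^2$, then
$\rho$ is of order $(\log n)^{1-2b}$.

Our third theorem concerns the matrix $\ell_r$ norms
$\|S\|_r=\sup_{\|x\|_r=1}\|Sx\|_r$.

\begin{theorem}\label{thm:lr}
Let $1\le r\le\infty$ and $\vartheta=\max\{1/r,1-1/r\}$. Let $n$ be sufficiently
large and $n\le p\le e^n$. If $\alpha>\vartheta$, then
\[
\inf_{\tilde\Omega}\sup_{\Pa}\ep\|\tilde\Omega-\Omega\|_r^2\asymp
n^{-\frac{\alpha-\vartheta}{\alpha}}
+\Big(\frac{\log p}n\Big)^{\frac{2\alpha-2\vartheta}{2\alpha-1}} .
\]
If $\alpha\le\vartheta$, the minimax risk is bounded away from zero. The
constants may also depend on $r$.
\end{theorem}

For $r=\infty$, $\alpha>1$ and $p$ polynomial in $n$, the optimal error is
therefore of order $n^{-(\alpha-1)/(2\alpha)}$. This lies strictly between the
lower bound $n^{-\alpha/(2\alpha+2)}$ and the upper bound
$n^{-(\alpha-1)/(2\alpha+1)}$ of \cite{LL}.

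\medskip
\noindent\textbf{Related Literature.} The closest work is \cite{LR}, together
with \cite{LL}, which also gives bounds for exponential decay and exact banding.
Verzelen \cite{Verz} adapts to the decay of the Cholesky factor under the
Kullback--Leibler and Frobenius losses. Hu and Negahban \cite{HN} impose the
decay on $\Omega$ itself. For bandable covariance matrices, the optimal rates
under the operator and Frobenius norms are in \cite{CZZ}, those under the
$\ell_1$ norm are in \cite{CZ}, and an adaptive estimator is in \cite{CY}.
General decay sequences for covariance operators are treated in \cite{ACSW}.
Ma and Wu \cite{MW} developed minimax theory under all unitarily invariant
norms for other matrix models, including unstructured covariance matrices.

We borrow several ideas. Lasso estimation of a Cholesky factor goes back to
\cite{HLPL}. The growth of our penalty with the lag is that of the thresholds
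in \cite{LR}, which follow \cite{DJ}. The description of the Lasso residual as
a projection, and the Lipschitz property that results, are known \cite{TT,BT}.
Comparing estimators across bandwidths is in the spirit of Lepski's method
\cite{Lep}. Our lower bounds extend the block constructions of \cite{LR}. The
main probabilistic inputs are the Maurey--Pisier inequality \cite{Pis} and a
moment bound of Lata{\l}a, van Handel and Youssef \cite{LvHY}.

\medskip
\noindent\textbf{Organization of the Paper.} Section~\ref{sec:method} defines
the estimator. Sections~\ref{sec:ui}, \ref{sec:decay} and \ref{sec:lr} prove
Theorems~\ref{thm:main}, \ref{thm:decay} and \ref{thm:lr}. The supplement
contains a discussion and the proofs of the lemmas.

\medskip
\noindent\textbf{Notation.} We write $[p]=\{1,\dots,p\}$ and
$\tau_k=\sqrt{k/n}$. A dyadic integer is one of $1,2,4,\dots$. The $j$-th
column of $Z$ is $Z_j$, and $a_i\in\RR^p$ is the $i$-th row of $A$. The lag of
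the entry $(i,j)$ is $i-j$. The matrix $A^{>k}$ keeps the entries of $A$ with
lag greater than $k$, and its rows are $a_i^{>k}$. The space of vectors in
$\RR^p$ supported on $S$ is $\RR^S$. Positive constants $c,C$ may change from
line to line and have the dependence allowed by the statement being proved.
For $\Omega\in\mathcal S_\eta$ we have $\eta^{-1}\le d_i\le\eta$ and
$\op{I-A}\le\eta$ \cite[Lemma B.2]{LR}.

The singular values of $S$ are $s_1(S)\ge s_2(S)\ge\cdots$, and the Schatten
norm $\|S\|_{S_q}$ is their $\ell_q$ norm. Every unitarily invariant norm has
the form $\Phi(s_1,\dots,s_p)$, where $\Phi$ is a norm on $\RR^p$ that is
invariant under permutations and nondecreasing in the modulus of each
coordinate. We work with the counting function
\[
\cN(S,t)=\#\{m:s_m(S)>t\}=\min\{\rank R:\ \op{S-R}\le t\}.
\]
It does not increase when we pass to a submatrix, and it satisfies
\begin{equation}\label{eq:N}
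\cN(S+S',t+t')\le\cN(S,t)+\cN(S',t'),\qquad \cN(S,t)\le t^{-q}\|S\|_{S_q}^q .
\end{equation}

\section{Methodologies}\label{sec:method}

Let $\cK$ be the set of dyadic integers $k\le n/256$. If $\cK$ is empty, we set
$\hat\Omega=I$. Otherwise we build one estimator for each $k\in\cK$ and then
combine them.

\subsection{Estimation Procedure at a Fixed Bandwidth}

Fix $k\in\cK$. Define weights, penalties and sets of regressors by
\[
w_\ell=\begin{cases}0,&\ell\le k,\\ \log(e\ell/k),&\ell>k,\end{cases}
\qquad \lambda_\ell=200\,\eta\sqrt{w_\ell},\qquad
J_i=\{j\in[i-1]:\ w_{i-j}\le n/512\}.
\]
Their dependence on $k$ is suppressed. For $y\in\RR^n$, let $b_i(y)$ be the
minimizer of least Euclidean norm of
\begin{equation}\label{eq:lasso}
\tfrac12\|y-Zb\|_2^2+\sqrt n\sum_{j\in J_i}\lambda_{i-j}|b_j|,\qquad b\in\RR^{J_i}.
\end{equation}
The first $k$ lags are not penalized. Let $\hat A$ have rows
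$\hat a_i=b_i(Z_i)$. Let $\hat d_i$ be the point of $[\eta^{-1},\eta]$ nearest
to $\|Z_i-Z\hat a_i\|_2^2/n$, and let $\hat D=\diag(\hat d_i)$. Set
\[
\hat\Omega_k=(I-\hat A)^T\hat D^{-1}(I-\hat A).
\]
The error of $\hat\Omega_k$ will turn out to be a matrix of operator norm
$O(\tau_k)$ plus a matrix of low rank. As $k$ grows, the bound on the norm
increases and the bound on the rank decreases.

\subsection{Combining the Bandwidths}

For a symmetric matrix $S$, let $\mathbf T_t(S)$ be obtained by replacing the
eigenvalues of modulus at most $t$ by zero. Let $\mathbf P_\eta(S)$ be obtained
by moving each eigenvalue to the nearest point of $[\eta^{-1},\eta]$. With the
constant $C_0=C_0(\eta)$ of Lemma~\ref{lem:level} below, our estimator is
\begin{equation}\label{eq:est}
\hat\Omega=\mathbf P_\eta(\bar\Omega),\qquad
\bar\Omega=\hat\Omega_1+\sum_{k\in\cK,\ k>1}
\mathbf T_{2C_0\tau_k}\big(\hat\Omega_k-\hat\Omega_{k/2}\big).
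\end{equation}
A larger bandwidth is thus used only in the directions where it changes the
estimate by more than its own noise level. Computing $\hat\Omega$ takes
$O(p\log n)$ Lasso regressions and $O(\log n)$ eigendecompositions.

\section{Rate Optimality under Unitarily Invariant Norms}\label{sec:ui}

We first prove an oracle inequality that assumes no decay. We then derive the
upper bound and the matching lower bound. To treat both classes together, put
\[
f(k)=\sqrt n\,k^{-\alpha}\ \text{ for }\Pa,\qquad
f(k)=nk^{-2\alpha-1}\ \text{ for }\Qa .
\]
In both cases, $\kappa_m$ is the largest real $k\le p$ such that
$f(k)\ge\max\{1,mk/p\}$.

\subsection{An Oracle Inequality}

Call $k\in\cK$ \emph{sufficient} for $\Omega$ if
\[
\max_i\|a_i^{>k}\|_2^2\le1/n\qquad\text{and}\qquad\op{A^{>k}}\le\tau_k .
\]
Define
\begin{equation}\label{eq:h}
h_k=\max_i\min_{u\in\RR^{J_i}}
\Big\{\sqrt n\sum_{j\in J_i}\sqrt{w_{i-j}}\,|u_j|+n\|a_i-u\|_2^2\Big\}.
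\end{equation}
Put $\beta_k=0$ if $k$ is sufficient, and $\beta_k=ph_k/k$ otherwise. The main
technical step is the following lemma.

\begin{lemma}\label{lem:level}
There is $C_0\ge1$, depending only on $\eta$, such that for every
$\Omega\in\mathcal S_\eta$ and every $k\in\cK$, with probability at least
$1-C_0e^{-k}$,
\[
\cN(\hat\Omega_k-\Omega,\,C_0\tau_k)\le pe^{-k}+C_0\beta_k .
\]
\end{lemma}

\begin{theorem}\label{thm:oracle}
Let $\Omega\in\mathcal S_\eta$ and $x\ge0$. With probability at least
$1-2C_0e^{-x}$, every $k\in\cK$ with $k\ge x$ satisfies
\begin{equation}\label{eq:oracle}
\cN(\hat\Omega-\Omega,\,16C_0\tau_k)\le8pe^{-k}+4C_0\sum_{l\in\cK,\ l\ge k}\beta_l .
\end{equation}
\end{theorem}

\begin{proof}
All sums run over $\cK$. Put $\nu_l=\cN(\hat\Omega_l-\Omega,C_0\tau_l)$,
$\Delta_l=\hat\Omega_l-\hat\Omega_{l/2}$ and
$\Delta_l'=\mathbf T_{2C_0\tau_l}(\Delta_l)$. Then
$\op{\Delta_l-\Delta_l'}\le2C_0\tau_l$, and \eqref{eq:N} gives
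$\rank\Delta_l'\le\nu_l+\nu_{l/2}$. For each $k\in\cK$,
\[
\bar\Omega-\Omega=(\hat\Omega_k-\Omega)-\sum_{1<l\le k}(\Delta_l-\Delta_l')
+\sum_{l>k}\Delta_l' .
\]
The middle sum has operator norm at most
$2C_0\tau_k/(1-2^{-1/2})\le7C_0\tau_k$. Hence
\[
\cN(\bar\Omega-\Omega,8C_0\tau_k)\le\nu_k+\sum_{l>k}(\nu_l+\nu_{l/2})
\le2\sum_{l\ge k}\nu_l .
\]
By Weyl's inequalities, at most $\cN(\bar\Omega-\Omega,t)$ eigenvalues of
$\bar\Omega$ lie outside $[\eta^{-1}-t,\eta+t]$. Thus
$\cN(\hat\Omega-\bar\Omega,t)\le\cN(\bar\Omega-\Omega,t)$, and \eqref{eq:N}
yields $\cN(\hat\Omega-\Omega,16C_0\tau_k)\le4\sum_{l\ge k}\nu_l$. Now apply
Lemma~\ref{lem:level} to every $l\ge x$, and use
$\sum_{l\ge y}e^{-l}\le2e^{-y}$ for $y=x$ and $y=k$.
\end{proof}

\subsection{Minimax Upper Bound}

\begin{theorem}\label{thm:upper}
For every $\Omega$ in $\Pa$ or $\Qa$ and every $x\ge0$, with probability at
least $1-2C_0e^{-x}$,
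\[
s_m(\hat\Omega-\Omega)\le C\big(\mu_m+\sqrt{x/n}\big)\qquad\text{for all }m\in[p].
\]
\end{theorem}

Since $\mu_m\ge n^{-1/2}$, the theorem implies that
$K=\max_ms_m(\hat\Omega-\Omega)/\mu_m$ satisfies $\ep K^2\le C$. Every
unitarily invariant norm satisfies
$\ui{\hat\Omega-\Omega}\le K\ui{\diag(\mu_1,\dots,\mu_p)}$. This gives the
upper bound in Theorem~\ref{thm:main}.

\begin{proof}
The decay enters only through the next lemma.

\begin{lemma}\label{lem:bias}
On either class, $h_k\le Cf(k)$ for all $k\in\cK$. Moreover, $k\in\cK$ is
sufficient if $k\ge p$ or if $f(k)\le c$.
\end{lemma}

Work on the event of Theorem~\ref{thm:oracle}. Fix $m$, let $L$ be a large
constant, and let $k$ be the least dyadic integer with
$k\ge L(\kappa_m+\log(ep/m))+x$. If $k>n/256$, then $\mu_m^2+x/n\ge c$, and the
claim follows from $\op{\hat\Omega-\Omega}\le\eta$.

Suppose that $k\in\cK$. Since $k\ge L\kappa_m$, at least one of the following
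holds:
\[
k\ge p,\qquad f(k)\le L^{-\alpha},\qquad f(k)/k\le m/(Lp).
\]
In the first two cases, every $l\in\cK$ with $l\ge k$ is sufficient once $L$ is
large. In the third case, $\sum_{l\ge k}\beta_l\le Cpf(k)/k\le Cm/L$. Also
$8pe^{-k}\le8e^{-L}m$. For $L$ large, the right side of \eqref{eq:oracle} is
therefore less than $m$. Hence
$s_m(\hat\Omega-\Omega)\le16C_0\tau_k\le C(\mu_m+\sqrt{x/n})$.
\end{proof}

\subsection{Minimax Lower Bound}\label{sec:lower}

Let $m_0=\max\{1,\lfloor2^{-15}p\rfloor\}$.

\begin{theorem}\label{thm:lower}
On each of $\Pa$ and $\Qa$ there is a prior under which every estimator
$\tilde\Omega$ satisfies
\[
\ep\,s_m(\tilde\Omega-\Omega)\ge c\mu_m\qquad\text{for all }m\le m_0 .
\]
\end{theorem}

To deduce the lower bound in Theorem~\ref{thm:main}, write the norm as
$\Phi(s_1,\dots,s_p)$. The sequence $\mu_m$ is nonincreasing, so cutting it
into pieces of length $m_0$ gives
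\[
\Phi(\mu_1,\dots,\mu_p)\le\lceil p/m_0\rceil\,\Phi(\mu_1,\dots,\mu_{m_0},0,\dots,0).
\]
By Jensen's inequality and Theorem~\ref{thm:lower}, the Bayes risk satisfies
\[
\big(\ep\ui{\tilde\Omega-\Omega}^2\big)^{1/2}\ge\Phi(\ep s_1,\dots,\ep s_p)
\ge c\,\Phi(\mu_1,\dots,\mu_p).
\]

The proof of Theorem~\ref{thm:lower} uses two observations.

\medskip
\noindent\emph{A form of Fano's inequality.} Let $\Omega$ be uniform on a set of
$N\ge4$ matrices. Suppose that the Kullback--Leibler divergence between the
laws of $Z$ under any two of them is at most $\frac14\log N$. By Fano's
inequality, any rule for identifying $\Omega$ errs with probability at least
$1/4$. Suppose also that $\cN(\Omega-\Omega',2t)\ge2\nu$ for distinct members.
By \eqref{eq:N}, at most one member satisfies $\cN(\tilde\Omega-\Omega,t)<\nu$.
Therefore
\begin{equation}\label{eq:fano}
\pb\big(\cN(\tilde\Omega-\Omega,t)\ge\nu\big)\ge1/4 .
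\end{equation}

\noindent\emph{Bipartite models.} Let $H\subset[p]$, let $A$ be strictly lower
triangular and supported on $H\times H^c$, and put $\Omega(A)=(I-A)^T(I-A)$.
The coordinates of $X$ in $H^c$ are independent standard normal variables.
Those in $H$ are linear regressions on them with independent unit noise. For
two such matrices $A,A'$ with the same $H$, it follows that
\begin{equation}\label{eq:bip}
\Omega(A)_{H\times H^c}=-A_{H\times H^c},\qquad
\mathrm{KL}(\pb_A,\pb_{A'})=\tfrac n2\fro{A-A'}^2 .
\end{equation}
Also, $\Omega(A)\in\mathcal S_\eta$ when $\op A$ is below a constant depending
on $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the equal mixture of two priors. Each is built from independent
perturbations at all dyadic scales. Throughout, $\delta>0$ is a sufficiently
small constant. The first prior uses the following packing.

\begin{lemma}\label{lem:pack}
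Let $k\ge16$, $1\le b\le k$ and $B\ge1$ be integers. There is a set
$\mathcal W$ of block diagonal matrices, each with $B$ blocks in
$\{\pm1\}^{k\times b}$, such that $\log|\mathcal W|\ge Bkb/8$ and, for distinct
$W,W'\in\mathcal W$,
\[
\op W\le8\sqrt k,\qquad \cN(W-W',\sqrt k/2)\ge Bb/1024 .
\]
\end{lemma}

\noindent\emph{The first prior.} Consider the dyadic $k$ with
$16\le k\le\min\{p/4,n\}$ and $f(k)\ge1$. For each of them put
$b=\lfloor\min\{k,f(k)\}\rfloor$ and $B=\lfloor p/(4k)\rfloor$. Choose a
$b\times k$ matrix $O$ with orthonormal rows as follows. For $\Pa$, let
$O=(I_b,0)$. For $\Qa$, let the rows be the normalized indicators of disjoint
sets of size $\lfloor k/b\rfloor$.

Draw $W$ uniformly from $\mathcal W$, independently for different $k$, and call
its blocks $W_1,\dots,W_B$. Take $B$ disjoint intervals of length $4k$ in
$[p]$. In the $t$-th interval, place $\delta n^{-1/2}W_tO$ on the rows indexed
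by the even numbers of its second half and the columns indexed by the odd
numbers of its first half. This defines a $p\times p$ matrix $A_k$. Set
$A=\sum_kA_k$ and $\Omega=\Omega(A)$. This is a bipartite model in which $H$ is
the set of even indices.

The nonzero entries of $A_k$ have lag less than $4k$. For $\Pa$, each row of
$A_k$ has $\ell_1$ norm at most $\delta b/\sqrt n\le\delta k^{-\alpha}$. For
$\Qa$, each entry has modulus at most
$\delta\sqrt{2b/(nk)}\le2\delta k^{-\alpha-1}$. In both cases
$\op{A_k}\le8\delta\tau_k$. Summing these geometric bounds over $k$ shows that
$\Omega$ belongs to the class when $\delta$ is small.

Fix $k$ and condition on all other scales. By \eqref{eq:bip}, the divergences
are at most $2\delta^2Bkb\le\frac14\log|\mathcal W|$, and distinct hypotheses
satisfy $\cN(\Omega-\Omega',\delta\tau_k/2)\ge Bb/1024$. Since
$Bb\ge\frac p{16}\min\{1,f(k)/k\}$, \eqref{eq:fano} gives
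\begin{equation}\label{eq:low1}
\pb\Big(\cN(\tilde\Omega-\Omega,\delta\tau_k/4)\ge2^{-15}p\min\{1,f(k)/k\}\Big)\ge1/4 .
\end{equation}
Let $m\le m_0$ and suppose that $\min\{\kappa_m,n\}\ge2^{19}$. Then
$p\ge2^{19}$, so $m\le2^{-15}p$. The largest dyadic
$k\le2^{-15}\min\{\kappa_m,n\}$ is one of our scales, and
$f(k)/k\ge2^{15}f(\kappa_m)/\kappa_m\ge2^{15}m/p$. Thus \eqref{eq:low1} yields
\begin{equation}\label{eq:low2}
\ep\,s_m(\tilde\Omega-\Omega)\ge\delta\tau_k/16\ge c\min\{1,\kappa_m/n\}^{1/2}.
\end{equation}

\noindent\emph{The second prior.} Consider the dyadic $k\le n$ with
$2^{k-1}\le p$. Take $B=\lfloor p2^{1-k}\rfloor$ disjoint groups of $2^{k-1}$
indices. A word assigns to each group one of its indices and one value in
$\{\delta\tau_k,2\delta\tau_k,\dots,64\delta\tau_k\}$. There are $Q=2^{k+5}$
choices for each group. At most $2^BQ^{B/2}$ words differ from a given word in
at most $B/2$ groups. Greedy selection therefore gives at least
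$2^{(k+3)B/2}\ge4$ words, any two of which differ in more than $B/2$ groups.

Draw one of these words uniformly, independently for different $k$. Let $E_k$
be the diagonal matrix with the chosen values at the chosen indices, and set
$\Omega=I+\sum_kE_k$. Then $A=0$ and $I\preceq\Omega\preceq(1+C\delta)I$, so
$\Omega$ belongs to both classes. Given the other scales, the divergences at
scale $k$ are at most $\frac n2\fro{E_k-E_k'}^2\le C\delta^2kB$. Distinct
hypotheses satisfy $\cN(\Omega-\Omega',\delta\tau_k/2)\ge B/2\ge p2^{-k-1}$. By
\eqref{eq:fano},
\[
\pb\big(\cN(\tilde\Omega-\Omega,\delta\tau_k/4)\ge\lceil p2^{-k-2}\rceil\big)\ge1/4 .
\]
Let $m\le m_0$. If $p\ge8$, then $m\le p/8$, and we take the largest dyadic
$k\le\min\{n,\log_2(p/(4m))\}$. If $p<8$, then $m=1$, and we take $k=1$. In
both cases
\begin{equation}\label{eq:low3}
\ep\,s_m(\tilde\Omega-\Omega)\ge c\min\{1,\log(ep/m)/n\}^{1/2},
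\end{equation}
where $c$ depends only on $\eta$.

If $\min\{\kappa_m,n\}<2^{19}$, the right side of \eqref{eq:low3} is already at
least $c\mu_m$. Otherwise we combine \eqref{eq:low2} and \eqref{eq:low3}.
\end{proof}

\subsection{The Schatten Norms}

\begin{proof}[Proof of Corollary~\ref{cor:schatten}]
By Theorem~\ref{thm:main}, the rate is $(p^{-1}\sum_m\mu_m^q)^{2/q}$. Since
$p^{-1}\sum_m\log^{q/2}(ep/m)\le C$ and $\kappa_m\ge1$, the logarithm in
\eqref{eq:mu} can be dropped. Put $k_0=n^{1/(2\alpha+2)}$. Put
$k_1=\min\{n,n^{1/(2\alpha)}\}$ for $\Pa$ and $k_1=n^{1/(2\alpha+1)}$ for $\Qa$.
As $p\ge n$,
\[
\min\{\kappa_m,n\}=\min\{k_1,\ k_0(p/m)^{2/q^*}\}.
\]
The two expressions on the right agree at $m=tp$, where $t=(k_0/k_1)^{q^*/2}$.
For $\Pa$ we have $t=n^{-\alpha-1/2}$ if $\alpha\le1/2$, and
$t=n^{-1/(2\alpha)}$ otherwise. For $\Qa$ we have $t=n^{-1/(2\alpha+1)}$. In
particular $tp\ge1$. Hence
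\[
\frac1p\sum_m\mu_m^q\asymp t\Big(\frac{k_1}n\Big)^{q/2}
+\Big(\frac{k_0}n\Big)^{q/2}\int_t^1u^{-q/q^*}\,du .
\]
This is of order $(k_0/n)^{q/2}$ if $q<q^*$, of order $(k_0/n)^{q/2}\log n$ if
$q=q^*$, and of order $t(k_1/n)^{q/2}$ if $q>q^*$.
\end{proof}

\section{Rate Optimality under the Operator Norm for Arbitrary Decay}\label{sec:decay}

This section proves Theorem~\ref{thm:decay}. Constants depend only on $\eta$.

\subsection{Minimax Upper Bound}

Adding the operator norms of dyadic ranges of lags, as in \cite{LR}, loses an
unbounded factor for some $\gamma$. We use the following bound instead.

\begin{lemma}\label{lem:tail}
Let $F=[f_{ij}]$ be a strictly lower triangular $p\times p$ matrix. Suppose
that $\sum_{j\le i-\ell}|f_{ij}|\le\gamma(\ell)$ for all $i$ and $\ell$, where
$\gamma$ is nonincreasing. Then $\op F^2\le C\sum_{\ell<p}\gamma(\ell)^2$ for an
absolute constant $C$.
\end{lemma}

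We claim that every $k\in\cK$ with $k>Ln\rho$ is sufficient, where $L\ge3$ is a
large absolute constant. We may assume $k<p$, since otherwise $A^{>k}=0$.

For $\Pg$, we have $k\min\{\gamma(k)^2,1/n\}\le\rho<k/n$, so
$\gamma(k)<n^{-1/2}$. This bounds the rows of $A^{>k}$. It also shows that
$A^{>k}$ satisfies the hypothesis of Lemma~\ref{lem:tail} with the function
$\min\{\gamma(\ell),n^{-1/2}\}$. Hence $\op{A^{>k}}^2\le C\rho\le\tau_k^2$.

For $\Qg$, consider the vector whose first $k$ coordinates equal
$\min\{\gamma(k),(nk)^{-1/2}\}$ and whose other coordinates vanish. It is
feasible in \eqref{eq:rho}, so $\min\{k^2\gamma(k)^2,k/n\}\le\rho$. Since
$\rho<k/n$, we get $\gamma(k)\le\sqrt\rho/k$. Let
$y=(\gamma(\ell)\mathbf 1\{\ell>k\})_{\ell<p}$. If $\|y\|_2^2>1/n$, then
$x=y/(\sqrt n\|y\|_2)$ is feasible, and
\[
1/n=\|x\|_2^2\le\gamma(k)\|x\|_1\le\rho/k<1/n,
\]
which is impossible. So $y$ itself is feasible. The rows of $A^{>k}$ therefore
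have Euclidean norm at most $n^{-1/2}$. Its rows and columns have $\ell_1$ norm
at most $\|y\|_1\le\sqrt\rho$, so $\op{A^{>k}}\le\tau_k$. This proves the
claim.

Given $x\ge0$, take the least dyadic $k\ge L(n\rho+\log(ep))+x$. If $k\in\cK$,
the right side of \eqref{eq:oracle} is $8pe^{-k}<1$. If not, then $k>n/256$.
Since $\op{\hat\Omega-\Omega}\le\eta$ always, in both cases
\[
\op{\hat\Omega-\Omega}^2\le C\min\Big\{1,\ \rho+\frac{\log(ep)+x}n\Big\}
\]
with probability at least $1-2C_0e^{-x}$. Integrating over $x$ gives the upper
bound.

\subsection{Minimax Lower Bound}

The second prior of Section~\ref{sec:lower} has $A=0$, so \eqref{eq:low3} gives
the lower bound $c\min\{1,\log(ep)/n\}$. It remains to prove the lower bound
$c\min\{1,\rho\}$ when $\rho>0$.

There is a strictly lower triangular matrix $F$ that obeys the decay
constraint, has rows of Euclidean norm at most $n^{-1/2}$, and satisfies
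$\op F\ge\sqrt\rho/2$. For $\Pg$, take the single column
$f_{1+\ell,1}=\min\{\gamma(\ell),n^{-1/2}\}$. For $\Qg$, take a maximizer $x$
in \eqref{eq:rho} and sort it in nonincreasing order, which keeps it feasible.
With $f_{ij}=x_{i-j}$, Chebyshev's sum inequality gives
\[
\op F\ge\frac1p\sum_{i,j}f_{ij}=\sum_{\ell<p}\frac{p-\ell}p\,x_\ell\ge\frac{\|x\|_1}2 .
\]

For a uniformly random $H\subset[p]$, the restriction of $F$ to $H\times H^c$
has mean $F/4$. Some such restriction therefore has norm at least $\op F/4$.
Replace $F$ by it, and scale it down if necessary, so that
$\min\{1,\sqrt\rho/8\}\le\op F\le1$.

Let $\theta$ be uniform on $\{\pm1\}^H$. Let $A$ be obtained by multiplying the
$i$-th row of $F$ by $\delta\theta_i$ for $i\in H$. For small $\delta$, the
matrix $\Omega=\Omega(A)$ belongs to the class. Let $v$ be a unit vector
supported on $H^c$ with $\|Fv\|_2=\op F$. By \eqref{eq:bip},
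$(\Omega v)_i=-\delta\theta_i(Fv)_i$ for $i\in H$, and changing one sign gives
a divergence of at most $2\delta^2$. By Pinsker's inequality, any guess of
$\theta_i$ is wrong with probability at least $(1-\delta)/2\ge1/4$. Assouad's
argument now gives
\[
\ep\op{\tilde\Omega-\Omega}^2\ge\sum_{i\in H}\ep\big((\tilde\Omega v)_i-(\Omega v)_i\big)^2
\ge\frac{\delta^2}4\|Fv\|_2^2\ge c\min\{1,\rho\}.
\]
This completes the proof of Theorem~\ref{thm:decay}.

\section{An Extension to Matrix $\ell_r$ Norms}\label{sec:lr}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
For $\alpha>1/2$, put
\[
k=\Big\lceil\min\big\{n^{\frac1{2\alpha}},\ (n/\log p)^{\frac1{2\alpha-1}}\big\}\Big\rceil .
\]
Then $\mu_1^2\le Ck^{1-2\alpha}$ and $nk^{1-2\alpha}\le\max\{k,\log p\}$. When
$\alpha>\vartheta$, the rate in the theorem is of order $k^{2\vartheta-2\alpha}$.

\medskip
\noindent\emph{Upper bound.} Let $\alpha>\vartheta$. Call a matrix $l$-banded
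if its entries vanish for $|i-j|>l$. The $\ell_1$ and $\ell_\infty$ norms of an
$l$-banded matrix $S$ are at most $\sqrt{2l+1}\,\op S$. By the Riesz--Thorin
theorem,
\begin{equation}\label{eq:RT}
\|S\|_r\le(2l+1)^{\vartheta-1/2}\op S .
\end{equation}
Let $\Omega^{(l)}$ be obtained by replacing $A$ with $A-A^{>l}$ in the Cholesky
decomposition. It is $l$-banded. Lemma~\ref{lem:tail} gives
$\op{A^{>l}}\le Cl^{1/2-\alpha}$, and hence
$\op{\Omega-\Omega^{(l)}}\le Cl^{1/2-\alpha}$. Applying \eqref{eq:RT} to the
differences $\Omega^{(2^{j+1}k)}-\Omega^{(2^jk)}$, we obtain
\[
\|\Omega-\Omega^{(k)}\|_r\le C\sum_{j\ge0}(2^jk)^{\vartheta-\alpha}\le Ck^{\vartheta-\alpha}.
\]
Let $\check\Omega$ be a $k$-banded matrix nearest to $\hat\Omega$ in operator
norm. Then $\op{\check\Omega-\Omega^{(k)}}\le2\op{\hat\Omega-\Omega^{(k)}}$. By
Theorem~\ref{thm:main}, the second moment of the right side is at most
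$Ck^{1-2\alpha}$. One more use of \eqref{eq:RT} gives
$\ep\|\check\Omega-\Omega\|_r^2\le Ck^{2\vartheta-2\alpha}$.

\medskip
\noindent\emph{Lower bound.} Let $\alpha>1/2$. Transposition exchanges $r$ with
its conjugate exponent, so we may assume that $\vartheta=1/r$. Take
$B=\lfloor p/(k+1)\rfloor$ disjoint intervals of length $k+1$ in $[p]$. Since
$k\le2p^{1/(2\alpha)}$, we have $B\ge4$ and $\log B\ge c\log p$ for large $n$.
By the Varshamov--Gilbert bound, there are at least $e^{k/8}$ vectors in
$\{\pm1\}^k$ with pairwise Hamming distances at least $k/4$.

A hypothesis consists of one interval, with first index $j$ say, and one such
vector $\theta$. It sets $a_{j+\ell,j}=\delta k^{-\alpha}\theta_\ell$ for
$\ell\in[k]$ and all other entries of $A$ to zero. For small $\delta$ we have
$\Omega(A)\in\Pa$. These models are bipartite, with $H^c$ the set of first
indices. By \eqref{eq:bip}, the divergences are at most
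$2\delta^2\max\{k,\log p\}$. The logarithm of the number of hypotheses is at
least $c(k+\log p)$. For distinct hypotheses, some column of $\Omega-\Omega'$
has at least $k/4$ entries of modulus at least $\delta k^{-\alpha}$. Hence
$\|\Omega-\Omega'\|_r\ge ck^{\vartheta-\alpha}$, and Fano's inequality gives
the lower bound $ck^{2\vartheta-2\alpha}$.

This bound is at least $c$ when $1/2<\alpha\le\vartheta$. If $\alpha\le1/2$ and
$r\ne2$, we use the inclusion $\mathcal P_\vartheta(\eta,M)\subset\Pa$. If
$\alpha\le1/2$ and $r=2$, we use Theorem~\ref{thm:main}, in which $\mu_1=1$.
\end{proof}

\newpage
\appendix
\begin{center}{\Large Supplement}\end{center}

\section{Discussion}

Our results assume Gaussian data, as does the main theorem of \cite{LR}. The
operator norm upper bounds of \cite{LR} also hold for sub-Gaussian data. We do
not know whether Theorem~\ref{thm:main} holds in that generality, because our
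proof uses the conditional normality of the regression errors.

The estimator $\hat\Omega$ uses the spectral bound $\eta$, as do the estimators
of \cite{LR}. Its numerical constants were chosen to keep the proof short. The
banding step in Section~\ref{sec:lr} also uses $\alpha$, and we do not treat
the $\ell_r$ norms over $\Qa$ for $r\ne2$.

\section{Preliminary Lemmas}

We use three published inequalities.

\begin{itemize}
\item[(G1)] \cite[Corollary 5.35]{Vers}. Let $d\le n$. With probability at least
$1-2e^{-t^2/2}$, every singular value of an $n\times d$ standard Gaussian
matrix is within $\sqrt d+t$ of $\sqrt n$.

\item[(G2)] \cite[Theorem 2.2]{Pis}. Let $g,g'$ be independent standard Gaussian
vectors in $\RR^n$. Let $F:\RR^n\to\RR^d$ be Lipschitz, with Jacobian $F'$ and
$\ep F(g)=0$. For every convex $\phi:\RR^d\to\RR$,
\[
\ep\,\phi(F(g))\le\ep\,\phi\big(\tfrac\pi2F'(g)g'\big).
\]

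\item[(G3)] \cite[Theorem 2.1]{LvHY}. Let $Y$ be symmetric, with independent
entries $Y_{ij}\sim N(0,\sigma_{ij}^2)$ for $i\ge j$. For every integer $k\ge1$,
\[
(\ep\tr Y^{2k})^{\frac1{2k}}\le
2\Big(\sum_i\Big(\sum_j\sigma_{ij}^2\Big)^k\Big)^{\frac1{2k}}
+5\sqrt{2k}\Big(\sum_i\max_j\sigma_{ij}^{2k}\Big)^{\frac1{2k}} .
\]
\end{itemize}

For $t\in[0,\infty)^d$, let $\soft_t(x)$ have coordinates
$\sgn(x_j)(|x_j|-t_j)_+$. Write $\circ$ for the coordinatewise product. The
next lemma compares a thresholded vector with dependent coordinates to a sparse
Gaussian vector with independent coordinates.

\begin{lemma}\label{lem:compare}
Let $V:\RR^n\to\RR^d$ be odd and $1$-Lipschitz, and let $g\sim N(0,I_n)$. Let
$g^{(1)}\sim N(0,I_d)$, and let $\zeta_j$ be Bernoulli variables with means
$e^{-t_j^2/8}$, all independent. For every convex $\phi:\RR^d\to\RR$ of at most
polynomial growth,
\[
\ep\,\phi\big(\soft_t(V(g))\big)\le\ep\,\phi\big(2\pi\,\zeta\circ g^{(1)}\big).
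\]
\end{lemma}

\begin{proof}
Let $g^{(2)}$ be a copy of $g^{(1)}$ and let $\sigma$ be a vector of uniform
signs. Take all these random vectors to be independent.

The map $F(\cdot)=\soft_t(V(\cdot))$ is odd and Lipschitz. Almost everywhere
$F'=\diag(\chi)V'$, where $\chi_j=\mathbf 1\{|V_j|>t_j\}$. Given $g$, the
vector $V'(g)g'$ is a centered Gaussian vector with covariance at most $I_d$.
It can be made standard by adding a conditionally independent centered Gaussian
vector. By (G2) and Jensen's inequality,
\[
\ep\,\phi(F(g))\le\ep\,\phi\big(\tfrac\pi2\chi(g)\circ g^{(1)}\big)
=\ep\,\psi\big(\chi(g)\circ|g^{(1)}|\big),\qquad
\psi(x)=\ep\,\phi\big(\tfrac\pi2\sigma\circ x\big).
\]
The function $\psi$ is convex and even in each coordinate, so it is
nondecreasing in each coordinate on $[0,\infty)^d$. Moreover,
\[
\chi_j(g)|g^{(1)}_j|\le\big(|g^{(1)}_j|+|V_j(g)|-t_j\big)_+ .
\]
For fixed $g^{(1)}$, the function $z\mapsto\psi((|g^{(1)}|+|z|-t)_+)$ is
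convex. Apply (G2) and Jensen's inequality again, now to this function and the
map $V$. We obtain
\[
\ep\,\phi(F(g))\le\ep\,\psi\big((|g^{(1)}|+\tfrac\pi2|g^{(2)}|-t)_+\big)
\le\ep\,\psi\big((2R-t)_+\big),
\]
where $R_j=\big((g^{(1)}_j)^2+(g^{(2)}_j)^2\big)^{1/2}$. The $R_j$ are
independent, and for $x\ge0$,
\[
\pb(2R_j-t_j>x)=e^{-(t_j+x)^2/8}\le e^{-t_j^2/8}e^{-x^2/8}=\pb(2\zeta_jR_j>x).
\]
By monotonicity and then convexity of $\psi$,
\[
\ep\,\psi\big((2R-t)_+\big)\le\ep\,\psi\big(2\zeta\circ(|g^{(1)}|+|g^{(2)}|)\big)
\le\ep\,\psi\big(4\zeta\circ|g^{(1)}|\big)=\ep\,\phi\big(2\pi\zeta\circ g^{(1)}\big).
\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:level} in the Analysis of Theorem~\ref{thm:oracle}}

Fix $k\in\cK$. In this section, constants depend only on $\eta$. We compare the
Lasso fit of $Z_i$ with the Lasso fit of the pure noise $\epsilon_i=Z_i-Za_i$.
The vector $\epsilon_i$ has law $N(0,d_iI_n)$ and is independent of
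$\mathcal G_{i-1}=\sigma(Z_1,\dots,Z_{i-1})$.

If $k$ is sufficient, put $u_i=a_i-a_i^{>k}$ and $h=1$. Otherwise, let $u_i$
attain the minimum in \eqref{eq:h}, and put $h=h_k$. In both cases, with
$v_i=a_i-u_i$,
\begin{equation}\label{eq:uv}
\sqrt n\sum_{j\in J_i}\sqrt{w_{i-j}}\,|u_{ij}|+n\|v_i\|_2^2\le h .
\end{equation}
We may assume $h\le k$, since otherwise $\beta_k>p$ and there is nothing to
prove. We will use the bounds
\begin{equation}\label{eq:sumw}
\sum_{\ell>k}e^{-2w_\ell}\le k/e^2,\qquad (e-1)\sum_{\ell\ge1}e^{-2w_\ell}\le2k .
\end{equation}

\subsection{The design}

For $S\subset J_i$, put $w(S)=\sum_{j\in S}w_{i-j}$. Let
$G_i\in\mathcal G_{i-1}$ be the event that
\begin{equation}\label{eq:design}
\frac{\|b\|_2}{2\sqrt\eta}\le\frac{\|Zb\|_2}{\sqrt n}\le2\sqrt\eta\,\|b\|_2
\end{equation}
for all $S\subset J_i$ with $w(S)\le n/256$ and all
$b\in\RR^S+\mathrm{span}(u_i,v_i)$.

It is enough to consider sets $S$ that contain every index of weight zero. By
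\eqref{eq:sumw}, their number is at most
\[
e^{n/128}\prod_{\ell>k}(1+e^{-2w_\ell})\le e^{3n/256}.
\]
Nonzero weights are at least one, so each subspace has dimension at most
$k+n/256+2\le n/16$. Write $Z$ as a standard Gaussian matrix times
$\Omega^{-1/2}$, and apply (G1) with $t=\sqrt n/4$ on the image of each
subspace. This gives
\[
\pb(G_i^c)\le2e^{3n/256-n/32}\le2e^{-2k}.
\]

\subsection{The Lasso as a thresholded Lipschitz map}

Let $\Pi_i$ be the Euclidean projection onto the symmetric convex set
\[
\mathcal C_i=\{z\in\RR^n:\ |Z_j^Tz|\le\sqrt n\,\lambda_{i-j}\text{ for all }j\in J_i\}.
\]
Let $b=b_i(y)$ and $z=y-Zb$. The optimality conditions for \eqref{eq:lasso} say
that $z\in\mathcal C_i$ and that
\begin{equation}\label{eq:kkt}
Z_j^Tz=\sqrt n\,\lambda_{i-j}\sgn(b_j)\qquad\text{whenever }b_j\ne0 .
\end{equation}
Hence $\langle y-z,z'-z\rangle\le0$ for all $z'\in\mathcal C_i$, that is,
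$y-Zb_i(y)=\Pi_iy$. The maps $\Pi_i$ and $I-\Pi_i$ are odd and $1$-Lipschitz,
and
\begin{equation}\label{eq:firm}
\|\Pi_iy-\Pi_iy'\|_2^2\le\langle y-y',\Pi_iy-\Pi_iy'\rangle .
\end{equation}
Define
\[
S_i(y)=\{j\in J_i:\ |Z_j^T\Pi_iy|\ge\sqrt n\,\lambda_{i-j}/2\},\qquad
\cB=\{y\in\RR^n:\|y\|_2\le2\sqrt{\eta n}\}.
\]
The set $S_i(y)$ contains the support of $b_i(y)$ and all indices of weight
zero.

Assume that $G_i$ holds. We claim that $w(S_i(y))\le n/512$ for $y\in\cB$.
Otherwise, since each weight is at most $n/512$, there is $S\subset S_i(y)$
with $n/512<w(S)\le n/256$. Then \eqref{eq:design} gives
\[
10^4\eta^2n\,w(S)\le\sum_{j\in S}(Z_j^T\Pi_iy)^2\le4\eta n\|y\|_2^2\le16\eta^2n^2,
\]
which contradicts $10^4/512>16$.

For $y,y'\in\cB$, we may therefore apply \eqref{eq:design} with
$S=S_i(y)\cup S_i(y')$. Its lower inequality shows that $\sqrt n\,b_i$ is
$2\sqrt\eta$-Lipschitz on $\cB$. Put $t=(\lambda_{i-j}/2)_{j\in J_i}$ and
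\[
U_i(y)=\soft_t\big((Z_j^T\Pi_iy/\sqrt n)_{j\in J_i}\big).
\]
This vector is supported on $S_i(y)$, so the upper inequality in
\eqref{eq:design} shows that $U_i$ is also $2\sqrt\eta$-Lipschitz on $\cB$. Its
$j$-th coordinate has modulus at most $t_j$. By \eqref{eq:kkt}, that coordinate
equals $t_j\sgn(b_i(y)_j)$ when $b_i(y)_j\ne0$. Consequently,
\begin{equation}\label{eq:rep}
\sqrt n\,b_i(y)=\soft_t(V_i(y)),\qquad V_i=\sqrt n\,b_i+U_i,
\end{equation}
and $V_i$ is odd and $4\sqrt\eta$-Lipschitz on $\cB$.

\subsection{The fit of the pure noise}

Let $\bar\epsilon_i$ be the projection of $\epsilon_i$ onto $\cB$. Let $\Xi$ be
the matrix with rows $\xi_i=\mathbf 1_{G_i}b_i(\bar\epsilon_i)$. Condition on
$\mathcal G_{i-1}$. On $G_i$, the vector $V_i(\bar\epsilon_i)/(4\eta)$ is an
odd $1$-Lipschitz function of the standard Gaussian vector
$\epsilon_i/\sqrt{d_i}$. By \eqref{eq:rep}, Lemma~\ref{lem:compare} applies to
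$\sqrt n\,\xi_i/(4\eta)$ with the thresholds $25\sqrt{w_{i-j}}$.

Let $\Gamma$ be independent of the data, with independent entries
$\zeta_{ij}g_{ij}$ for $j\in J_i$ and zeros elsewhere. Here $g_{ij}$ is
standard normal and $\zeta_{ij}$ is an independent Bernoulli variable with mean
$e^{-625w_{i-j}/8}\le e^{-2w_{i-j}}$. Write $\Gamma_i$ for its $i$-th row. For
convex $\phi$ of polynomial growth, we have shown that
\[
\ep\big[\phi(\xi_i)\mid\mathcal G_{i-1}\big]\le\ep\,\phi\big(8\pi\eta\,\Gamma_i/\sqrt n\big)
\]
on $G_i$. On $G_i^c$ the same bound holds by Jensen's inequality. The rows
$\xi_1,\dots,\xi_{i-1}$ are $\mathcal G_{i-1}$-measurable. We may therefore
replace the rows one at a time, from the last to the first, to obtain
\[
\ep\|\Xi\|_{S_{2k}}^{2k}\le(8\pi\eta/\sqrt n)^{2k}\,\ep\|\Gamma\|_{S_{2k}}^{2k}.
\]

By \eqref{eq:sumw}, any row sum or column sum $N$ of $[\zeta_{ij}]$ satisfies
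$\ep N^k\le k!\,\ep e^N\le(e^2k)^k$. Apply (G3), conditionally on the
$\zeta_{ij}$, to the symmetric matrix with off-diagonal blocks $\Gamma$ and
$\Gamma^T$. Taking expectations gives $\ep\|\Gamma\|_{S_{2k}}^{2k}\le p(Ck)^k$.
Thus there is $C_1$ such that
\[
\ep\big[(C_1\tau_k)^{-2k}\|\Xi\|_{S_{2k}}^{2k}\big]\le pe^{-2k}.
\]
Using \eqref{eq:N} and $\sum_i\|\xi_i\|_2^{2k}\le\tr(\Xi\Xi^T)^k$, we conclude
that
\begin{equation}\label{eq:noise}
\ep\,\cN(\Xi,C_1\tau_k)\le pe^{-2k},\qquad
\ep\,\#\{i:\|\xi_i\|_2>C_1\tau_k\}\le pe^{-2k}.
\end{equation}

\subsection{The remainder}

Call the row $i$ \emph{good} if $G_i$ holds, both $Z_i$ and $\epsilon_i$ lie in
$\cB$, and
\[
\|\xi_i\|_2\le C_1\tau_k,\qquad
\big|\,\|\epsilon_i\|_2-\sqrt{nd_i}\,\big|\le3\sqrt{\eta k}.
\]
Use (G1) with $d=1$ and $t=2\sqrt k$, the bound on $\pb(G_i^c)$, and
\eqref{eq:noise}. They show that the expected number of rows that are not good
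is at most $Cpe^{-2k}$.

For a good row, put $z_i=\Pi_iZ_i-\Pi_i\epsilon_i$. By \eqref{eq:firm} and the
definition of $\mathcal C_i$,
\begin{equation}\label{eq:z}
\|z_i\|_2^2\le\langle Za_i,z_i\rangle
\le2\sqrt n\sum_{j\in J_i}\lambda_{i-j}|u_{ij}|+\|Zv_i\|_2\|z_i\|_2 .
\end{equation}
Together with \eqref{eq:uv} and \eqref{eq:design}, this gives
$\|z_i\|_2^2\le Ch$. The vector $r_i=\hat a_i-a_i-\xi_i$ satisfies $Zr_i=-z_i$.
It lies in $\RR^S+\mathrm{span}(u_i,v_i)$ with $S=S_i(Z_i)\cup S_i(\epsilon_i)$.
By \eqref{eq:design},
\[
\|r_i\|_2^2\le Ch/n .
\]
Let $R$ have rows $r_i$ for good $i$ and zero rows otherwise. If $k$ is not
sufficient, we use the bound
\begin{equation}\label{eq:R1}
\cN(R,\tau_k)\le\tau_k^{-2}\fro R^2\le C\beta_k .
\end{equation}

Now suppose that $k$ is sufficient. For a good row, the first term on the right
of \eqref{eq:z} vanishes, so $\|z_i\|_2\le\|Zv_i\|_2\le2\sqrt\eta$. If $i-j>k$
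and $\hat a_{ij}\ne0$, then \eqref{eq:kkt} and \eqref{eq:design} give
\[
|Z_j^T\Pi_i\epsilon_i|\ge\sqrt n\,\lambda_{i-j}-\|Z_j\|_2\|z_i\|_2
\ge\sqrt n\,(\lambda_{i-j}-4\eta)\ge\sqrt n\,\lambda_{i-j}/2 .
\]
It follows that $r_i+v_i=\hat a_i-u_i-\xi_i$ is supported on $S_i(\epsilon_i)$.
Its squared norm is at most $C/n$.

We next show that few of these supports contain any given index. Condition on
$\mathcal G_{i-1}$, assume $G_i$, and let $j\in J_i$. The variable
$Z_j^T\Pi_i\epsilon_i$ is an odd $2\eta\sqrt n$-Lipschitz function of a
standard Gaussian vector. For $i-j>k$, Gaussian concentration gives
\[
\pb\big(j\in S_i(\epsilon_i)\mid\mathcal G_{i-1}\big)
\le2\exp\big(-\lambda_{i-j}^2/(32\eta^2)\big)\le e^{-2w_{i-j}} .
\]
For $i-j\le k$, the bound $e^{-2w_{i-j}}=1$ is trivial. Put
$N_j=\sum_i\mathbf 1_{G_i}\mathbf 1\{j\in S_i(\epsilon_i)\}$. Successive
conditioning and \eqref{eq:sumw} give $\ep e^{N_j}\le e^{2k}$. Hence
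$\pb(N_j>4k)\le e^{-2k}$.

Let $R'$ have rows $r_i+v_i$ for good $i$ and zero rows otherwise. If $x$ is
supported on $\{j:N_j\le4k\}$, then
\[
\|R'x\|_2^2\le\frac Cn\sum_{i\text{ good}}\ \sum_{j\in S_i(\epsilon_i)}x_j^2
\le C\tau_k^2\|x\|_2^2 .
\]
Also $\op{R'-R}\le\op{A^{>k}}\le\tau_k$. For sufficient $k$, we therefore have
\begin{equation}\label{eq:R2}
\ep\,\cN(R,C\tau_k)\le\ep\,\#\{j:N_j>4k\}\le pe^{-2k}.
\end{equation}

\subsection{Conclusion}

The matrix $\hat A-A-\Xi-R$ vanishes on the good rows. For a good row we also
have
\[
\big|\,\|\Pi_iZ_i\|_2-\|\epsilon_i\|_2\big|\le\|z_i\|_2+\|Z\xi_i\|_2\le C\sqrt k,
\]
because $h\le k$. Hence $|\hat d_i^{-1}-d_i^{-1}|\le C\tau_k$ for good $i$.

Combine these facts with \eqref{eq:noise}, \eqref{eq:R1} and \eqref{eq:R2}. We
can write $I-\hat A=L+R_1$ and $\hat D^{-1}=Q+R_2$, where
\[
\op{L-(I-A)}+\op{Q-D^{-1}}\le C\tau_k,\qquad
2\rank R_1+\rank R_2\le Y+C\beta_k,
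\]
and $Y\ge0$ is a random variable with $\ep Y\le Cpe^{-2k}$. Then
$\op{L^TQL-\Omega}\le C\tau_k$, and $\hat\Omega_k-L^TQL$ has rank at most
$2\rank R_1+\rank R_2$. Therefore
\[
\cN(\hat\Omega_k-\Omega,C\tau_k)\le Y+C\beta_k .
\]
Markov's inequality gives $\pb(Y>pe^{-k})\le Ce^{-k}$, which proves the
lemma.\qed

\section{Proofs of Lemmas~\ref{lem:bias}, \ref{lem:pack} and \ref{lem:tail}}

\subsection{Proof of Lemma~\ref{lem:bias}}

If $k\ge p$, then $A^{>k}=0$ and $k$ is sufficient.

For $\Qa$, take $u=a_i-a_i^{>k}$ in \eqref{eq:h}. Then
\[
h_k\le n\max_i\|a_i^{>k}\|_2^2\le Cnk^{-2\alpha-1}=Cf(k).
\]
The rows and columns of $A^{>k}$ have $\ell_1$ norm at most $Ck^{-\alpha}$, so
$\op{A^{>k}}^2\le Ck^{-2\alpha}=Cf(k)\tau_k^2$. Thus $k$ is sufficient when
$f(k)\le c$.

For $\Pa$, let $u$ be the restriction of $a_i$ to $J_i$. We have $w_\ell\le t+2$
for $2^tk<\ell\le2^{t+1}k$. Hence
\[
\sum_{j\in J_i}\sqrt{w_{i-j}}\,|u_j|\le M\sum_{t\ge0}\sqrt{t+2}\,(2^tk)^{-\alpha}
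\le Ck^{-\alpha}.
\]
The lags left out of $J_i$ exceed $\max\{k,ke^{n/512-1}\}$, so
\[
n\|a_i-u\|_2^2\le Cne^{-\alpha n/256}k^{-2\alpha}\le Cf(k).
\]
Therefore $h_k\le Cf(k)$.

Finally, suppose that $f(k)\le c\le1$. Since $k<n$, this forces $\alpha>1/2$.
Lemma~\ref{lem:tail}, applied with $\gamma(\ell)=C\max\{\ell,k\}^{-\alpha}$,
gives $\op{A^{>k}}\le Ck^{1/2-\alpha}=Cf(k)\tau_k$. Also
$\sqrt n\|a_i^{>k}\|_2\le Mf(k)$. So $k$ is sufficient if $c$ is small.\qed

\subsection{Proof of Lemma~\ref{lem:pack}}

Take $\frac14$-nets of the unit spheres of $\RR^k$ and $\RR^b$, each of size at
most $9^k$. The operator norm of a $k\times b$ matrix is at most twice the
maximum of its bilinear form over the nets. By Hoeffding's inequality, a
uniformly random sign matrix has norm greater than $8\sqrt k$ with probability
at most $9^{2k}e^{-8k}\le1/2$.

Put $N=Bkb$. At least $2^{N-B}$ of the block diagonal sign matrices have norm
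at most $8\sqrt k$. A Hamming ball of radius $N/8$ contains at most
$2^Ne^{-9N/32}$ sign patterns. Greedy selection gives a set $\mathcal W$ of
such matrices with pairwise Hamming distances at least $N/8$ and
\[
\log|\mathcal W|\ge9N/32-B\log2\ge N/8 .
\]
For distinct $W,W'\in\mathcal W$, the difference has rank at most $Bb$ and norm
at most $16\sqrt k$. Hence
\[
Bkb/2\le\fro{W-W'}^2\le256k\,\cN(W-W',\sqrt k/2)+Bkb/4,
\]
which gives the claim.\qed

\subsection{Proof of Lemma~\ref{lem:tail}}

Set $\gamma(\ell)=0$ for $\ell\ge p$. It suffices to bound $x^TFv$ when $F$ is
entrywise nonnegative and $x,v$ are nonnegative unit vectors. Extend $x$ and
$v$ by zero to $\mathbb Z$.

Choose an integer $t_*\ge2$ with $2^{t_*-1}\ge p$, and let $U$ be uniform on
$[2^{t_*}]$. For $0\le t\le t_*$, let $\mathcal D_t$ be the partition of
$\mathbb Z$ into dyadic intervals of length $2^t$, shifted by $U$. Write
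$\bar x_B$ for the mean of $x$ over an interval $B$. Put $c_0=c_1=0$ and
$c_t=2^t\gamma(2^{t-2})$ for $t\ge2$. If $2^{t-2}\le i-j<2^{t-1}$, then $i$ and
$j$ lie in the same interval of $\mathcal D_t$ with probability at least $1/2$.
Therefore
\begin{equation}\label{eq:dyadic}
x^TFv\le2\,\ep\sum_{t\le t_*}\ \sum_{B\in\mathcal D_t}c_t\,\bar x_B\max_{j\in B}v_j .
\end{equation}
Put $q_u=2^{-u/2}\sum_{t\le u}c_t$. Young's convolution inequality and the
monotonicity of $\gamma$ give
\[
\|q\|_2^2\le C\sum_t2^{-t}c_t^2\le C\sum_{\ell<p}\gamma(\ell)^2 .
\]

Fix $U$, and assign each interval to the leftmost point at which $v$ attains
its maximum on that interval. The intervals assigned to $j$ form a chain
$\{j\}=B_0\subset\dots\subset B_{t(j)}$ with $B_t\in\mathcal D_t$. Every
interval belongs to exactly one chain. The double sum in \eqref{eq:dyadic}
equals $\sum_jv_jy_j$, where summation by parts gives
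\[
y_j=\sum_{t\le t(j)}c_t\bar x_{B_t}
=q_{t(j)}2^{t(j)/2}\,\bar x_{B_{t(j)}}
+\sum_{u<t(j)}q_u2^{u/2}\big(\bar x_{B_u}-\bar x_{B_{u+1}}\big).
\]
Let $E_u$ be the operator that averages over the intervals of $\mathcal D_u$.
Square the last identity, apply the Cauchy--Schwarz inequality to its final
sum, and add over $j$. Since the chains are disjoint,
\[
\sum_jy_j^2\le2\sum_{u\le t_*}q_u^2\|E_ux\|_2^2
+2\|q\|_2^2\sum_{u<t_*}\|E_ux-E_{u+1}x\|_2^2\le4\|q\|_2^2 .
\]
The last step holds because the $E_u$ are nested orthogonal projections. Hence
$x^TFv\le4\|q\|_2$, which proves the lemma.\qed

\end{document}
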